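\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\surface}{\mathfrak{S}}
\newcommand{\surclose}{\overline{\surface}}
\newcommand{\marked}{\mathcal{P}}
\newcommand{\peripheral}{\mathring{\marked}}
\newcommand{\quasi}{\mathcal{E}}
\newcommand{\skein}{\mathscr{S}}
\newcommand{\diss}{\mathcal{D}}
\newcommand{\shadow}{\mathfrak{m}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Rad}{Rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
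\newtheorem*{remark}{Remark}

\begin{document}

\title{Center and Irreducible Representations of the Stated Skein Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible representations of the stated skein algebra of a triangulable surface with nonempty boundary, at a root of unity of any order. We compute all of their dimensions and read off the Azumaya locus. We also write the center as an explicit direct sum that involves no localization.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket skein algebra of an oriented surface \cite{Pr,Tu} is built from framed links in the thickened surface and depends on a parameter $q$. L\^e \cite{Le} enlarged it to the stated skein algebra $\skein_q(\surface)$, in which tangles may end on the boundary and every endpoint carries a sign. Here $\surface=\surclose\setminus\marked$ is a compact oriented surface with finitely many points removed, at least one from each boundary circle. Throughout, $\surface$ is connected, has nonempty boundary, and is neither a monogon nor a bigon.

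When $q=\zeta$ is a complex root of unity, $\skein_\zeta(\surface)$ is a finitely generated domain and a finite module over its center $Z$. General theory \cite{BG,FKL} bounds the dimension of an irreducible representation by the PI degree. The central characters at which the bound is attained form a dense open set, the Azumaya locus. The theory does not locate this set, nor does it describe the representations outside of it.

Let $n$ be the order of $\zeta$, and put $d=\gcd(n,4)$, $N=n/d$ and $\epsilon=\zeta^{N^2}$. Yu \cite{Yu} described $Z$ through the Frobenius homomorphism $\Phi:\skein_\epsilon(\surface)\to\skein_\zeta(\surface)$ of \cite{BL}. For odd $n$ he gave generators, and for even $n$ he obtained $Z$ as the intersection of $\skein_\zeta(\surface)$ with a localized algebra. He also showed that the square of the PI degree is $|\Gamma|N^{r-b_2}$, where
\begin{equation}\label{eq-Gamma}
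r=3(v-\chi(\surclose))+2|\peripheral|,\qquad
|\Gamma|=\begin{cases}1,&d=1,\\ 2^{2\lfloor (v-1)/2\rfloor},&d=2,\\ 2^{2g+2v-2},&d=4.\end{cases}
\end{equation}
Here $g$ is the genus, $v$ is the number of boundary edges, $\peripheral$ is the set of interior punctures, and $b_2$ is the number of boundary circles with an even number of edges. The number $|\Gamma|$ is the order of a group that grades the skein algebra.

In this paper we pass from the largest dimension to the list of all irreducible representations. The peripheral curves and the central elements in the image of $\Phi$ generate an algebra $Z_1\subset Z$, whose maximal ideals we call shadows. For odd $n$, a shadow is an $SL_2(\cx)$ local system trivialized over each boundary edge, together with a compatible value of each peripheral curve. Three invariants of a shadow matter. They are defined for all $n$ in Section~\ref{sec-shadows}.
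\begin{itemize}
\item The set $K$ of boundary edges whose bad arc vanishes. We write $b_K$ for the number of boundary circles that have an even number of edges outside of $K$.
\item The set $S$ of singular punctures. At such a puncture the peripheral curve has the value $\pm(\zeta^{2j_p}+\zeta^{-2j_p})$ with $0<j_p<N$, and the loops around $p$ vanish. For odd $n$, the second condition says that the holonomy around $p$ is $\pm I$.
\item A number $\tau\in\{0,1\}$. It equals $1$ exactly when $d=4$, the shadow is dihedral, and every boundary circle is counted by $b_K$.
\end{itemize}

\begin{thm}[{Theorems~\ref{thm-center} and \ref{thm-irreps}, Corollary~\ref{cor-azumaya}}]
Let $\zeta$ be any root of unity.
\begin{enumerate}
\item The center is $\bigoplus_m\beta_m\Phi(\skein_\epsilon^{\omega_m})[\peripheral]$, where $m$ runs over $\{0,\dots,N-1\}^{b_2}$, $\beta_m$ is an explicit product of bad arcs, and $\skein_\epsilon^{\omega_m}$ is an explicit component of the $\Gamma$-grading of $\skein_\epsilon(\surface)$.
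\item Every shadow carries exactly $2^{|S|+\tau}N^{b_K}$ irreducible representations. For each choice of $j_p^{\pm}\in\{j_p,N-j_p\}$, $p\in S$, there are $2^\tau N^{b_K}$ of them, of dimension
\[2^{-\tau}\,|\Gamma|^{1/2}\,N^{(r-|K|-b_K)/2}\prod_{p\in S}\frac{j_p^\pm}{N}.\]
The two choices at $p$ are counted separately even if $j_p=N/2$.
\item For $N>1$, a point of $\operatorname{MaxSpec}Z$ is Azumaya if and only if $S=\emptyset$, $\tau=0$, and $K$ contains no edge of a circle with an odd number of edges and at most one edge of each other circle. For $N=1$, the only condition is $\tau=0$.
\end{enumerate}
\end{thm}

Some cases with $n$ odd were known. Ganev, Jordan and Safronov \cite{GJS} found the Azumaya locus when there is one boundary edge and no puncture. Karuo and Korinman \cite{KK} treated the reduced skein algebra, where $K$ consists of all boundary edges, for most surfaces. They classified even its indecomposable semi-weight representations, which we do not attempt. For the full algebra, they studied the Azumaya property when each circle has one edge and either none or all of the bad arcs vanish; see the remark after Corollary~\ref{cor-azumaya}. Centers and PI degrees have since been computed in higher rank by Karuo and Wang \cite{KW1,KW2} and by Baseilhac, Faitg and Roche \cite{BFR}. These papers do not classify the irreducible representations.

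Unlike the arguments of \cite{GJS,MNTY}, ours use no Poisson geometry. We cut the surface along arcs that do not vanish at the given shadow. Inverting those arcs leaves a generalized Weyl algebra, in the sense of Bavula \cite{Ba}, over a quantum torus. Several ingredients come from elsewhere. Doubling the boundary points goes back to L\^e and Yu \cite{LY}, and Cao, Huang and Wang \cite{CHW} use it to give $\skein_q(\surface)$ a cluster structure. The localization lemma is Muller's \cite{Mu}. Dissections by nonvanishing arcs were used by Beyer and Muller \cite{BM} to study deep points of commutative cluster algebras. The leading term argument for the center follows \cite{FKL,Yu}.

\section{Punctured bordered surfaces}

\subsection{Basic definitions}

We follow the conventions of \cite{Yu}. The components of $\partial\surclose$ are the \term{boundary circles}. The components of $\partial\surface$ are the \term{boundary edges}, and they form the set $\quasi_\partial$. The edge preceding $e\in\quasi_\partial$ on its circle is denoted $e'$; it may equal $e$.

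An \term{arc} is a nontrivial simple path between points of $\marked\cap\partial\surclose$, taken up to isotopy. Arcs are \term{disjoint} if they can be made to meet only at their endpoints. A \term{triangulation} is a maximal set of disjoint arcs. It cuts the surface into triangles, each with three distinct sides, and punctured monogons. A punctured polygon always has exactly one puncture.

Let $a$ be an interior edge of a triangulation $\Delta$. The two faces along $a$ form a quadrilateral with consecutive sides $s_1,\dots,s_4$, or a punctured bigon with sides $s_1,s_2$. Accordingly, define $y_a\in\ints^\Delta$, up to sign, by
\[y_a=s_1-s_2+s_3-s_4\qquad\text{or}\qquad y_a=s_1-s_2.\]
For $a_1,a_2\in\Delta$, consider the pairs formed by an end of $a_1$ and an end of $a_2$ at a common point. Let $\Pi(a_1,a_2)$ count them with a sign that records their order around that point. Extend $\Pi$ bilinearly.

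\begin{lemma}\label{lemma-compat}
$\Pi(y_a,l)=\pm4\,l(a)$ for all $l\in\ints^\Delta$, with a sign independent of $l$.
\end{lemma}

\begin{proof}
We use the identity $P_+(JJ^T-Q)=2I$ of \cite[Lemma~A.1]{LY}, in the form of \cite[Lemma~2.1]{Yu}. Here $\Pi=\pm(P_+-P_+^T)$, the matrix $Q$ is skew-symmetric with $Qa=\pm y_a$, and $JJ^T$ is the projection to the boundary edges. The identity gives $P_+Qa=-2a$. Exchanging its two factors and transposing gives $P_+^TQa=2a$. Now subtract.
\end{proof}

\subsection{The refined surface}

Let $e^+$ be the terminal point of the boundary edge $e$, and remove one more point $e^-$ from the interior of $e$. Doing so for all $e$ gives the \term{refined surface} $\surface^\#$. The points $e^\pm$ are its \term{vertices}. Its boundary edges are the \term{bad arcs} $\hat e$, from $(e')^+$ to $e^-$, and the \term{unit arcs} $u_e$, from $e^-$ to $e^+$. We regard $e$ itself as an arc of $\surface^\#$, so that $\hat e,u_e,e$ bound a triangle.

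For $K\subset\quasi_\partial$, let $\surface_K$ be obtained from $\surface^\#$ by cutting off these triangles for all $e\in K$. Its boundary consists of the unit arcs $u_e$, $e\notin K$, and of the arcs
\[f_e=\begin{cases}\hat e,&e\notin K,\\ e,&e\in K.\end{cases}\]
By the Euler characteristic count of \cite[Lemma~5.1]{Yu}, a triangulation of $\surface_K$ has $r-|K|$ edges other than unit arcs. A boundary circle is \term{$K$-even} if it has an even number of edges outside of $K$. Thus $b_K$ counts the $K$-even circles.

A \term{dissection} of $\surface_K$ is a set $\diss$ of disjoint arcs that includes the boundary edges and cuts $\surface_K$ into triangles, punctured monogons, quadrilaterals and punctured bigons. Regions of the last two kinds are \term{special}, and we index them by a set $I$. The special region $i$ contains exactly two arcs $x_i,x_i'$ besides its sides. They are the diagonals of the quadrilateral, or the loops around the puncture based at the two corners of the bigon. The set $\Delta=\diss\cup\{x_i\}_{i\in I}$ is a triangulation, and we write $y_i=y_{x_i}$.

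Let $L\supset L_0$ be the free abelian groups on $\Delta$ and $\diss$, with the unit arcs set to zero. Then $y_i\in L_0$, and $L$ has rank $r-|K|$.

\section{Stated skein algebra}

\subsection{Diagrams}

Let $R$ be a commutative domain with an invertible element $q^{1/2}$. We write $\doteq$ for equality up to a unit of $R$. Diagrams are positively ordered: heights increase along each boundary edge of $\surface$. The algebra $\skein_q=\skein_q(\surface)$ is spanned by stated framed tangles, multiplied by stacking, and subject to the following relations \cite{Le}. States are listed in the direction of the boundary.
\begin{enumerate}
\item[(R1)] A crossing is $q$ times one smoothing plus $q^{-1}$ times the other, as for the Kauffman bracket. A trivial loop is $-q^2-q^{-2}$.
\item[(R2)] A diagram with neighboring endpoints stated $(+,-)$ is $q^2$ times the diagram with states $(-,+)$, plus $q^{-1/2}$ times the diagram in which these two ends are joined.
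\item[(R3)] A small returning arc is $q^{-1/2}$ if its states are $(-,+)$, and $0$ if they are equal.
\end{enumerate}
These imply the \term{height exchange} rule \cite[Section~3.2]{Yu}. Let an endpoint $o$ precede an endpoint $o'$ on the same edge, with consecutive heights and with states $\st(o)\le\st(o')$. Then placing $o$ above $o'$ instead of below it multiplies the tangle by $q^{-\st(o)\st(o')}$.

Consider a crossingless diagram on $\surface^\#$ whose ends lie at vertices. Sliding the ends at $e^\pm$ backwards along $e$ and giving them the state $\pm$ produces a stated diagram on $\surface$. On each edge, the $-$ states come first. In this language, the basis theorem \cite[Theorem~2.8]{Le} says that the crossingless diagrams on $\surface^\#$ with no trivial component and no unit arc form an $R$-basis of $\skein_q$. We call them \term{basis diagrams}. The algebra $\skein_q$ is a domain \cite[Proposition~4.4]{Le}. The peripheral curves $X_p$, $p\in\peripheral$, generate a central polynomial ring $R[\peripheral]$.

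For a crossingless diagram $\alpha$, put $X_\alpha=q^{-\frac12\sum\st(o)\st(o')}\alpha$, where the sum is over unordered pairs of endpoints on a common edge. Then $X_{u_e}=1$ by (R3). If $\alpha$ and $\beta$ are disjoint, height exchange gives
\begin{equation}\label{eq-lambda}
X_\alpha X_\beta=q^{\lambda(\alpha,\beta)/2}X_{\alpha\cup\beta}=q^{\lambda(\alpha,\beta)}X_\beta X_\alpha,
\qquad\lambda(\alpha,\beta)=\sum\pm\st(o)\st(o').
\end{equation}
This sum is over $o\in\partial\alpha$ and $o'\in\partial\beta$ on a common edge, and the sign is $+$ when $o$ comes after $o'$. A bad arc is disjoint from every basis diagram, so $X_{\hat e}$ is a normal element.

Given a dissection, $\lambda$ is a skew-symmetric form on $L$. At each vertex, the ends of the arcs in $y_a$ have total coefficient zero. So in $\lambda(y_a,l)$ the pairs of ends at distinct vertices cancel, and Lemma~\ref{lemma-compat} gives
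\begin{equation}\label{eq-compat}
\lambda(y_a,l)=\pm4\,l(a)\qquad\text{for $l\in L$ and every interior edge $a$ of $\Delta$}.
\end{equation}

\subsection{Gradings and the Frobenius homomorphism}

A diagram has a class $h\in H=H_1(\surclose,\partial\surface;\ints/2)$ and a sum of states $\delta_e$ on each edge $e$. These define a grading $\gr$ of $\skein_q$ by the group
\[G=\{(h,\delta)\in H\times\ints^{\quasi_\partial}\mid \partial h\equiv\delta\bmod2\}.\]
Let $\theta_e\in G$ have $h=0$, $\delta_e=2$, and all other entries zero. For a boundary circle $C$, let $\omega_C=\sum_{e\subset C}\gr X_e$. Define $c:G\times G\to\ints/4$ by
\[c\big((h,\delta),(\tilde h,\tilde\delta)\big)=2\,i_2(h,\tilde h)-\sum_e\delta_e\tilde\delta_e.\]
Here $i_2$ is the nondegenerate mod $2$ intersection number obtained by moving the endpoints of $\tilde h$ on each edge $e$ to $e^+$.

From now on $\zeta,n,d,N,\epsilon$ are as in the introduction, with $\epsilon^{1/2}=(\zeta^{1/2})^{N^2}$, and $A=\skein_\zeta$. Note that $\zeta^4$ has order $N$, that $\zeta^N$ has order $d$, and that $\epsilon^4=1$. Let $T_N$ be the Chebyshev polynomial with $T_N(z+z^{-1})=z^N+z^{-N}$.

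\begin{theorem}[{\cite{BL}, \cite[Theorem~3.7, Lemma~4.2]{Yu}}]\label{thm-frob}
There is an algebra embedding $\Phi:\skein_\epsilon\to A$ with $\Phi(X_a)\doteq X_a^N$ for arcs $a$ of $\surface^\#$ and $\Phi(\gamma)=T_N(\gamma)$ for simple closed curves $\gamma$. For homogeneous $\alpha\in\skein_\epsilon$ and $\beta\in A$,
\[\Phi(\alpha)\beta=\zeta^{Nc(\gr\alpha,\gr\beta)}\beta\,\Phi(\alpha).\]
\end{theorem}

Let $G^\perp=\{\omega\in G\mid c(\omega,G)\equiv0\bmod d\}$ and $\Gamma=G/G^\perp$. For $\omega\in\Gamma$, write $\skein_\epsilon^\omega$ for the component of $\skein_\epsilon$ of degree $\omega$. Then $\Phi(\skein_\epsilon^0)$ is the central part of the image of $\Phi$. It contains $\Phi(\alpha^4)$ for every $G$-homogeneous $\alpha$.

\begin{lemma}\label{lemma-Gamma}
If $d=1$, then $G^\perp=G$. If $d=2$, then $G^\perp$ consists of the $(h,\delta)$ whose entries $\delta_e$ all have the same parity. If $d=4$, then $G^\perp$ is generated by the elements $2\theta_e$ and $\omega_C$. The order of $\Gamma$ is given by \eqref{eq-Gamma}.
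\end{lemma}

\begin{proof}
The case $d=1$ is clear. For $d=2$, the form $c$ reduces to the dot product on the vectors $\delta\bmod2$, and these are the vectors of even weight. The statement follows.

Let $d=4$ and $(h,\delta)\in G^\perp$. Pairing with the $\theta_e$ shows that $\delta=2\nu$ with $\nu$ integral. Membership in $G^\perp$ then says that $h=\sum\nu_eh_e$, where $h_e$ is the class of a small arc around $e^+$. Since $\partial h=0$, the parity of $\nu_e$ is constant on each circle. This gives the stated generators, and conversely they lie in $G^\perp$. If there are $b$ circles, then $\dim H=v+2g-2+b$. Modulo the elements $2\theta_e$, the groups $G$ and $G^\perp$ have orders $2^v|H|$ and $2^b$.
\end{proof}

\subsection{Localization}

The next lemma is Muller's argument \cite{Mu}, applied to $\surface^\#$.

\begin{lemma}\label{lemma-reduce}
Let $\diss$ be a set of disjoint arcs of $\surface^\#$, and let $z\in\skein_q$. There is a monomial $M$ in the $X_a$, $a\in\diss$, such that $Mz$ is a combination of basis diagrams disjoint from $\diss$.
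\end{lemma}

\begin{proof}
Suppose that a basis diagram $\beta$ crosses $a\in\diss$ in $\mu>0$ points. By height exchange, $X_a\beta$ is a combination of the $2^\mu$ smoothings of $a\cup\beta$. In each smoothing, draw a new copy of $a$ close to the old one, passing through the gaps left at the $\mu$ crossings. It meets the smoothing at most once between consecutive gaps, and nowhere else. So it has at most $\mu-1$ intersections, while the intersections with the other arcs of $\diss$ are unchanged. Removing trivial components and unit arcs adds no intersections. Now induct.
\end{proof}

Let $x,x'$ be the two arcs in a quadrilateral or punctured bigon. We use the same letters for $X_x,X_{x'}$. In a quadrilateral, smoothing the one crossing writes $xx'$ as a combination of $X_{s_1}X_{s_3}$ and $X_{s_2}X_{s_4}$ with unit coefficients.

In a bigon with puncture $p$ there are two crossings. One smoothing contains a trivial arc and vanishes. The other three are two copies of $s_1$, two copies of $s_2$, and the union of $s_1,s_2$ and $X_p$, with coefficients $q^{\pm2}$, $q^{\mp2}$ and $1$. They have the same endpoints, and $\lambda(s_1,s_2)=0$. Hence, after numbering the sides suitably,
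\begin{equation}\label{eq-bigon}
xx'\doteq q^2X_{s_1}^2+X_pX_{s_1}X_{s_2}+q^{-2}X_{s_2}^2.
\end{equation}
Formulas of the same shape hold for $x'x$.

Now let $\diss$ be a dissection of $\surface_K$. Each $X_a^n$ is central in $A$, so we can form $A_\diss=A[X_a^{-1}:a\in\diss]$. For $k\in L_0$, let $X^k$ be the corresponding ordered monomial. For $m\in\ints^I$, let $x^{[m]}$ be the ordered product of the elements $x_i^{m_i}$ (if $m_i\ge0$) and $(x_i')^{-m_i}$ (if $m_i<0$).

\begin{proposition}\label{prop-chart}
The elements $x^{[m]}X^k\prod_{e\in K}X_{\hat e}^{l_e}$, with $m\in\ints^I$, $k\in L_0$ and $l\in\nats^K$, form an $R[\peripheral]$-basis of $A_\diss$. For each $i\in I$ there are unit multiples $M_i$ and $Y_i\doteq X^{y_i}$ of monomials $X^k$ such that
\[x_ix_i'=M_iF_i(Y_i),\qquad F_i(Y)=\begin{cases}Y+1&\text{for a quadrilateral},\\ Y^2+X_pY+1&\text{for a bigon with puncture }p.\end{cases}\]
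The element $Y_i$ commutes with all $X^k$, and with $x_j,x_j'$ for $j\ne i$. Moreover, $Y_ix_i=\xi_ix_iY_i$ and $Y_ix_i'=\xi_i^{-1}x_i'Y_i$, where $\xi_i=\zeta^{\pm4}$.
\end{proposition}

\begin{proof}
By \eqref{eq-lambda}, the listed elements with $k\ge0$, multiplied by monomials in the $X_p$, are up to units the basis diagrams disjoint from $\diss$. So they span by Lemma~\ref{lemma-reduce}, and they are independent by the basis theorem. The formula for $x_ix_i'$ was obtained above; for a bigon, take $Y_i=q^2X_{s_1}X_{s_2}^{-1}$. The commutation rules follow from \eqref{eq-compat}, applied to $\Delta$ and to its flips at the arcs $x_j$. The exponents for $x_i$ and $x_i'$ are opposite because $Y_i$ commutes with $x_ix_i'\ne0$.
\end{proof}

\subsection{Leading terms}\label{sec-lead}

A triangulation of $\surface$, together with all arcs $\hat e$ and $u_e$, is a triangulation $\Delta$ of $\surface^\#$. Let $L$ be its lattice. We recall the properties of edge colorings, written in the basis formed by the colorings of the arcs of $\Delta$.

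\begin{proposition}[{\cite[Sections~6--7]{LY}, \cite[Sections~3.6--3.8]{Yu}}]\label{prop-lead}
Each basis diagram $\alpha$ without peripheral components has a vector $k_\alpha\in L$, with the following properties.
\begin{enumerate}
\item The map $\alpha\mapsto k_\alpha$ is injective and additive under disjoint union, and $k_a=a$ for $a\in\Delta$. Its image $\Lambda$ is the set of points of $L$ in a convex cone.
\item There is a total order on $L$ that respects addition and well-orders $\Lambda$, and for which $\deg(zz')=\deg z+\deg z'$. Here $\deg z$ is the largest $k_\alpha$ in the expansion of $z\ne0$ over $R[\peripheral]$.
\end{enumerate}
\end{proposition}

\section{Characterization of the center}

\subsection{Central monomials}

Fix $K$ and a dissection $\diss$ of $\surface_K$, with lattices $L_0\subset L$. The grading defines a homomorphism $\gr:L\to G$, and $\gr y_a=0$ for every interior edge $a$.

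\begin{lemma}\label{lemma-onto}
In $G/\gr L_0$, the elements $\theta_e$ agree up to sign, and each is a generator. This group is trivial if some region is not special. In particular, $\gr L=G$.
\end{lemma}

\begin{proof}
The regions are disks in $\surclose$, so the arcs of $\diss$ span $H$. Hence $G$ is generated by $\gr L_0$ and the $\theta_e$. If $a\in\diss$ has ends on $e_1$ and $e_2$, then $2\gr a=\pm\theta_{e_1}\pm\theta_{e_2}$, and $\diss$ is a connected graph. For a triangle with sides $s_1,s_2,s_3$, the element $\gr(s_1+s_2-s_3)$ is some $\pm\theta_e$. The same holds for the degree of the side of a punctured monogon. The last statement is the case $\diss=\Delta$.
\end{proof}

For $M=L$ or $L_0$, define
\[\Rad M=\{k\in M\mid\lambda(k,M)\subset n\ints\},\qquad M^0=\ker(\gr:M\to\Gamma).\]
Comparing \eqref{eq-lambda} with Theorem~\ref{thm-frob} shows that $\lambda(k,l)\equiv c(\gr k,\gr l)\bmod d$. Since $\gr L=G$, we conclude that $Nk\in\Rad L$ if and only if $k\in L^0$.

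Put $\sigma_e=1$ for $e\notin K$ and $\sigma_e=-1$ for $e\in K$. Among the ends of arcs of $\surface_K$, those of $f_e$ come last on $e'$ and first on $e$. Their states are $+$ and $-\sigma_e$, so
\begin{equation}\label{eq-frozen}
\lambda(f_e,l)=\delta_{e'}(l)+\sigma_e\delta_e(l),\qquad l\in L.
\end{equation}
On a $K$-even circle $C$, we can choose signs $m_e=\pm1$ with $m_e=-\sigma_{e'}m_{e'}$ for all $e\subset C$. Put $\kappa_C=\sum_{e\subset C}m_ef_e\in L_0$. By \eqref{eq-frozen}, $\lambda(\kappa_C,L)=0$. In particular, $\kappa_C\in L_0^0$.

\begin{lemma}\label{lemma-rad}
$\Rad L=NL^0+\sum_C\ints\kappa_C$, where $C$ runs over the $K$-even circles.
\end{lemma}

\begin{proof}
We have seen that the right side lies in $\Rad L$. Conversely, let $k\in\Rad L$. By \eqref{eq-compat}, its coefficients on interior edges are divisible by $N$. Write $k=Nk'+\sum m_ef_e$, and put $\mu_{e'}=\sigma_{e'}m_{e'}+m_e$. By \eqref{eq-frozen} and Lemma~\ref{lemma-onto},
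\begin{equation}\label{eq-rad}
Nc(\gr k',\omega)+\sum_e\mu_e\delta_e(\omega)\equiv0\pmod n\qquad\text{for all }\omega\in G.
\end{equation}
Taking $\omega=\theta_e$ gives $2\mu_e\equiv2N\delta_e(k')\bmod n$. For $d\le2$ the number $N$ is odd, so $N\mid\mu_e$. For $d=4$ we get $\mu_e\equiv N\delta_e(k')\bmod2N$, so again $N\mid\mu_e$. Thus $m_e\equiv-\sigma_{e'}m_{e'}\bmod N$.

On a $K$-even circle $C$, subtracting a multiple of $\kappa_C$ therefore makes every $m_e$ divisible by $N$. On any other circle $C$, going once around gives $2m_e=\sum_{a\subset C}\pm\mu_a$. For $d\le2$, this shows $N\mid m_e$. For $d=4$, let $\omega$ in \eqref{eq-rad} be the degree of a closed curve parallel to $C$. This shows that $\sum_{a\subset C}\delta_a(k')$ is even. Hence $\sum_{a\subset C}\pm\mu_a\equiv0\bmod2N$, and again $N\mid m_e$.

So $k\in NL+\sum\ints\kappa_C$, and the lemma follows from $NL\cap\Rad L=NL^0$.
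\end{proof}

\subsection{Center at a root of unity}

For each circle $C$ with an even number of edges, number the edges consecutively. Let $O_C$ and $E_C$ be the products of the $X_{\hat e}$ over the edges with odd and even numbers. Let $m$ assign a number $m_C\in\{0,\dots,N-1\}$ to each such circle, and put
\[\beta_m=\prod_{m_C\ne0}O_C^{m_C}E_C^{N-m_C},\qquad \omega_m=-\sum_{m_C\ne0}\gr E_C\in\Gamma.\]

\begin{theorem}\label{thm-center}
Over any domain $R$ and at any root of unity, the center of $A$ is
\[Z=\bigoplus_m\ \bigoplus_{0\le i_p<N}\beta_m\Big(\prod_{p\in\peripheral}X_p^{i_p}\Big)\Phi(\skein_\epsilon^{\omega_m}).\]
\end{theorem}

\begin{proof}
Take $K=\emptyset$ and $\diss=\Delta$ as in Section~\ref{sec-lead}. By Proposition~\ref{prop-chart}, $A_\Delta$ is a quantum torus over $R[\peripheral]$. Its center is spanned by the $X^k$ with $k\in\Rad L$, and we may take $X^{\kappa_C}\doteq O_CE_C^{-1}$. For $\alpha\in\skein_\epsilon^{\omega_m}$,
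\begin{equation}\label{eq-beta}
\beta_m\Phi(\alpha)\doteq\prod_C(X^{\kappa_C})^{m_C}\cdot\Phi\Big(\prod_{m_C\ne0}E_C\cdot\alpha\Big),
\end{equation}
and this is central. By Lemma~\ref{lemma-reduce}, the image of $\Phi$ lies in the span of the $X^{Nk}$ over the ring generated by the $T_N(X_p)$. Hence the sum is direct. It is a module over $R[\peripheral]$, because $T_N(X_p)\in\Phi(\skein_\epsilon^0)$.

Conversely, let $z\ne0$ be central, with leading term $z_0\alpha$, where $z_0\in R[\peripheral]$. Expanding $z$ in $A_\Delta$ shows that $k_\alpha\in\Rad L$. By Lemma~\ref{lemma-rad}, $k_\alpha=Nk+\sum m_C\kappa_C$ with $k\in L^0$ and $0\le m_C<N$. View $\beta_m$ as a diagram made of bad arcs. The union of $\alpha$ with $N-1$ copies of $\beta_m$ has its vector in $\Lambda\cap NL=N\Lambda$. So this union consists of $N$ parallel copies of a basis diagram.

Every multiplicity in $\beta_m$ is less than $N$. It follows that $\alpha$ is the union of $\beta_m$ and $N$ copies of a basis diagram $\gamma$. Then $k_\gamma=k-\sum_{m_C\ne0}\deg E_C$. The monomial $X^{k_\gamma}$ occurs in the expansion of the homogeneous element $\gamma$, so $\gamma$ has degree $\omega_m$ in $\Gamma$. By Theorem~\ref{thm-frob}, the leading term of $\beta_m\Phi(\gamma)$ is a unit times $\alpha$. Subtracting a unit multiple of $z_0\beta_m\Phi(\gamma)$ from $z$ lowers the degree, and we conclude by induction.
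\end{proof}

\section{Irreducible representations}

\subsection{Shadows}\label{sec-shadows}

From now on $R=\cx$. Let $Z_1=\Phi(\skein_\epsilon^0)[\peripheral]$. The algebra $A$ is finitely generated \cite[Theorem~6.7]{LY} and finite over $Z$ \cite[Lemma~5.2]{Yu}. The algebra $\skein_\epsilon$ is likewise spanned by ordered monomials in finitely many diagrams, whose fourth powers lie in $\skein_\epsilon^0$. So $Z$ is finite over $Z_1$ by Theorem~\ref{thm-center}. Therefore every irreducible representation is finite dimensional and determines a maximal ideal $\shadow\subset Z_1$, its \term{shadow}, and every maximal ideal arises.

Fix a shadow $\shadow$ and an irreducible representation $V$ over it. Let $t_p$ be the value of $X_p$. If $\alpha\in\skein_\epsilon$ is $G$-homogeneous, then $\Phi(\alpha)$ is normal, so it acts on $V$ either as zero or invertibly. In the first case we call $\alpha$ \term{null}. This means that $\Phi(\alpha^4)\in\shadow$, so it depends only on the shadow. An arc $a$ of $\surface^\#$ is null exactly when $X_a^NV=0$.

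Since $\epsilon^4=1$, a crossing change multiplies a tangle in $\skein_\epsilon$ by a nonzero scalar. The same then holds for changes of framing and of heights. So, up to a nonzero scalar, a stated tangle is the product of its components, and each component matters only up to homotopy. In particular, two lifts $o_1,o_2$ of vertices to the universal cover of $\surclose\setminus\peripheral$ define a stated arc $[o_1o_2]\in\skein_\epsilon$ up to a nonzero scalar. Write $o^*$ for the other vertex belonging to the same lifted edge as $o$.

\begin{lemma}\label{lemma-colors}
The relation ``$[o_1o_2]$ is null'' is an equivalence relation, invariant under deck transformations. The points $o$ and $o^*$ are never equivalent.
\end{lemma}

\begin{proof}
By the returning arc relations, $[oo]=0$ and $[oo^*]$ is a nonzero scalar. Symmetry and invariance are clear. Push the path from $o_1$ to $o_3$ against the lifted edge of $o_2$ and apply (R2). This writes $[o_1o_3]$ as a combination of $[o_1o_2][o_2^*o_3]$ and $[o_1o_2^*][o_2o_3]$, which gives transitivity.
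\end{proof}

We call the equivalence classes \term{colors}. A \term{loop around $p$} is an arc of $\surface^\#$ that bounds a punctured monogon with puncture $p$. The invariants of $\shadow$ are as follows.
\begin{enumerate}
\item $K$ is the set of edges $e$ such that $\hat e$ is null.
\item A puncture $p$ is \term{singular} if every loop around $p$ is null and $t_p=z+z^{-1}$ with $z^{2N}=1\ne z^2$. Write $z^2=\zeta^{4j_p}$ with $0<j_p<N$, and put $j_p^+=j_p$ and $j_p^-=N-j_p$. The set of singular punctures is $S$.
\item The shadow is \term{dihedral} if there are exactly two colors and the peripheral deck transformations fix both. Put $\tau=1$ if $d=4$, the shadow is dihedral, and every boundary circle is $K$-even. Otherwise put $\tau=0$.
\end{enumerate}

For odd $n$, the algebra $\skein_\epsilon$ is the coordinate ring of the variety of $SL_2(\cx)$ local systems trivialized over the boundary edges \cite{CL,KQ}. Up to signs, stated arcs are matrix entries of holonomies and closed curves are traces. The colors are then the coordinate lines of the trivializations, transported to one fiber. An edge $e$ lies in $K$ when its $-$ line equals the $+$ line of $e'$. A puncture is singular when its holonomy is $\pm I$ and $t_p\ne\pm2$. We do not use this interpretation in the proofs, and we do not claim one for even $n$.

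\subsection{Statements of the results}

\begin{theorem}\label{thm-irreps}
The isomorphism classes of irreducible representations of $A$ with shadow $\shadow$ are in bijection with
\[(\ints/N)^{b_K}\times\{+,-\}^S\times(\ints/2)^\tau.\]
The first factor records the eigenvalues of the elements $X^{\kappa_C}$ for the $K$-even circles $C$. A representation with label $\varsigma\in\{+,-\}^S$ has dimension
\[2^{-\tau}\,|\Gamma|^{1/2}\,N^{(r-|K|-b_K)/2}\prod_{p\in S}\frac{j_p^{\varsigma(p)}}{N}.\]
\end{theorem}

The proof constructs each of these representations from a representation of a quantum torus. With $K=S=\emptyset$ and $\tau=0$, the formula is the PI degree of \cite[Theorem~5.3]{Yu}. With $K=\quasi_\partial$, the theorem classifies the irreducible representations of the reduced skein algebra, which is the quotient of $A$ by the bad arcs \cite{CL}.

\begin{corollary}\label{cor-azumaya}
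Let $\mathfrak n$ be a maximal ideal of $Z$, with shadow $\shadow=\mathfrak n\cap Z_1$.
\begin{enumerate}
\item The number of irreducible representations with central character $\mathfrak n$ is $2^{|S|+\tau}N^{b'}$, where $b'$ is the number of $K$-even circles that meet $K$.
\item If $N=1$, then $\mathfrak n$ is Azumaya if and only if $\tau=0$. If $N>1$, then $\mathfrak n$ is Azumaya if and only if $\tau=0$, $S=\emptyset$, and $K$ contains no edge of a circle with an odd number of edges and at most one edge of each other circle.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A null bad arc is normal and nilpotent on $V$, so it acts as zero. Thus $\beta_m$ acts as zero if $m_C\ne0$ for some circle $C$ meeting $K$. By Theorem~\ref{thm-center} and \eqref{eq-beta}, the central character is determined by $\shadow$ and the eigenvalues of $X^{\kappa_C}$ for the $K$-even circles disjoint from $K$. Conversely, it determines these eigenvalues, because $O_CE_C^{4N-1}$ and $E_C^{4N}$ are central. The remaining labels are free.

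(2) The dimension divided by the PI degree is $2^{-\tau}N^{-(|K|+b_K-b_2)/2}\prod_{p\in S}(j_p^\pm/N)$. If $N=1$, then $S$ is empty. Let $N>1$, and consider a circle with $k$ edges in $K$. It contributes $2\lceil k/2\rceil$ to $|K|+b_K-b_2$ if its number of edges is odd, and $2\lfloor k/2\rfloor$ if that number is even. So every factor of the ratio is at most $1$, and the stated conditions say that all of them equal $1$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{KK}, the criterion for the unreduced algebra is phrased through the trace of the holonomy at a puncture. As written, it also excludes points with noncentral parabolic holonomy. Corollary~\ref{cor-azumaya} differs on this point, and agrees with the criterion of \cite[Theorem~1.2]{KK} for the reduced algebra. The punctured monogon gives a direct check: inverting $X_e$ and $X_{\hat e}$ yields a quantum torus over $\cx[X_p]$, which is Azumaya for all values of $X_p$.
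\end{remark}

\subsection{Proof of Theorem~\ref{thm-irreps}}

We need three lemmas, which are proved in the next subsection.

\begin{lemma}\label{lemma-dissect}
There is a dissection $\diss$ of $\surface_K$ such that no arc of $\diss$ is null and all the arcs $x_i,x_i'$ are null. All of its regions are special if and only if $\shadow$ is dihedral.
\end{lemma}

\begin{lemma}\label{lemma-fill}
Suppose that a punctured bigon with puncture $p$ has sides that are not null and two null loops. If $T_N(t_p)=\pm2$, then every loop around $p$ is null.
\end{lemma}

\begin{lemma}\label{lemma-index}
Let $\diss$ be as in Lemma~\ref{lemma-dissect}. In $\Rad L_0/NL_0^0$, the elements $y_i$ and $\kappa_C$ form a basis of a subgroup $(\ints/N)^{|I|+b_K}$ of index $2^\tau$. Moreover,
\[[L_0:\Rad L_0]=4^{-\tau}|\Gamma|\,N^{r-|K|-b_K-2|I|}.\]
\end{lemma}

Fix $\diss$ as in Lemma~\ref{lemma-dissect}. Let $B$ be the quotient of $A_\diss$ by the elements $X_{\hat e}$, $e\in K$, and $X_p-t_p$, $p\in\peripheral$. An irreducible representation with shadow $\shadow$ is a simple $B$-module on which all $x_i$ and $x_i'$ are nilpotent. Conversely, a finite dimensional simple $B$-module is simple over $A$. By Proposition~\ref{prop-chart},
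\[B=\bigoplus_{m\in\ints^I}x^{[m]}\torus,\]
where $\torus$ is the quantum torus with basis $X^k$, $k\in L_0$. This is a grading of $B$. The simple $\torus$-modules correspond bijectively to the characters of the center of $\torus$, which is spanned by the $X^k$ with $k\in\Rad L_0$. They have dimension $[L_0:\Rad L_0]^{1/2}$.

\medskip\noindent\textbf{Step 1} (Construction). Let $W$ be a simple $\torus$-module on which each $Y_i$ acts by a root $\eta_i$ of $F_i$. Let $\ell_i$ be the least positive integer with $F_i(\xi_i^{\ell_i}\eta_i)=0$. Then $\ell_i\le N$. Consider
\[B\otimes_\torus W=\bigoplus_{m\in\ints^I}W_m,\qquad W_m=x^{[m]}\otimes W.\]
Each $W_m$ is a simple $\torus$-module. On it, $Y_i$ acts by $\xi_i^{m_i}\eta_i$, and $x_ix_i'$ acts by $M_iF_i(\xi_i^{m_i}\eta_i)$. The latter is zero for $m_i=0$ and $m_i=\ell_i$, and invertible for $0<m_i<\ell_i$. Also, $x_i$ maps $W_m$ bijectively to the next summand when $m_i\ge0$, and $x_i'$ maps it bijectively to the previous one when $m_i\le0$. Hence $x_i$ kills $W_m$ when $m_i=-1$, and $x_i'$ kills $W_m$ when $m_i=\ell_i$.

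So for each $i$, the summands with $m_i<0$ span a submodule, and so do those with $m_i\ge\ell_i$. The quotient by all of these submodules is
\[V(W)=\bigoplus_{0\le m_i<\ell_i}W_m.\]
Its summands have distinct joint eigenvalues for the $Y_i$, and neighboring summands are linked by bijections in both directions. Therefore $V(W)$ is simple. We have $x_i^N=(x_i')^N=0$ on $V(W)$, and $W$ is recovered as the common kernel of the $x_i'$.

\medskip\noindent\textbf{Step 2} (Completeness). Let $V$ be a finite dimensional simple $B$-module on which all $x_i,x_i'$ are nilpotent. The $x_i'$ commute up to scalars with each other and with monomials. So their common kernel is a nonzero $\torus$-module. Let $W$ be a simple submodule of it. Then $F_i(Y_i)W=M_i^{-1}x_ix_i'W=0$, and $V$ is a quotient of $B\otimes_\torus W$.

The summands with $m_i<0$ map to zero. The submodule with $m_i\ge\ell_i$ maps into $x_iV\ne V$, so it also maps to zero. Thus $V\cong V(W)$.

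\medskip\noindent\textbf{Step 3} (The shadow). We claim that the shadow of $V(W)$ and the action on $W$ of the monomials $X^{Nk}$, $k\in L_0^0$, determine each other. For $k\in L_0^0$ and $k'$ with large entries,
\[X^{Nk}\doteq\Phi(X^{k+4k'})\,\Phi(X^{4k'})^{-1},\]
which is a ratio of elements of $Z_1$. This proves one direction.

For the other, let $\alpha\in\skein_\epsilon^0$. By Lemma~\ref{lemma-reduce}, some $X^{4k'}\alpha$ is a combination of basis diagrams that are disjoint from $\diss$ and have degree $0\in\Gamma$. If such a diagram contains some $x_i$, some $x_i'$, or some $\hat e$ with $e\in K$, then its image under $\Phi$ acts on $V(W)$ as zero. Otherwise its image is a fixed multiple of $X^{Nk}\prod T_N(X_p)^{i_p}$ with $k\in L_0^0$. The claim follows.

Since $\shadow$ is the shadow of some representation, it corresponds to a character $\chi_0$ of the span of these $X^{Nk}$.

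\medskip\noindent\textbf{Step 4} (Counting). By Steps 1--3, the representations with shadow $\shadow$ correspond to the extensions $\chi$ of $\chi_0$ to the center of $\torus$ such that $F_i(\chi(Y_i))=0$ for all $i$. At least one exists. By Lemma~\ref{lemma-index}, an arbitrary extension is obtained by choosing independently an $N$-th root of each $\chi_0((X^{\kappa_C})^N)$, an $N$-th root $\eta_i$ of each $\chi_0(Y_i^N)$, and one of $2^\tau$ further possibilities. It remains to see which $\eta_i$ are roots of $F_i$.

For a quadrilateral, $\eta_i=-1$ and $\ell_i=N$. For a bigon with $t_p=z+z^{-1}$, the roots of $F_i$ are $-z^{\pm1}$, and at least one has the required $N$-th power. Unless $z^{2N}=1\ne z^2$, there is exactly one such root, and $\ell_i=N$. If $z^{2N}=1\ne z^2$, both roots qualify. Writing $z^2=\zeta^{4j}$ with $0<j<N$, the two values of $\ell_i$ are $j$ and $N-j$.

In the last case $T_N(t_p)=\pm2$, so $p$ is singular by Lemma~\ref{lemma-fill}. Conversely, a singular puncture cannot lie in a punctured monogon of $\diss$, whose side is not null. So it lies in a bigon and gives the last case. This proves the bijection. Finally,
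\[\dim V(W)=[L_0:\Rad L_0]^{1/2}\prod_{i\in I}\ell_i,\]
and Lemma~\ref{lemma-index} turns this into the stated formula.\qed

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lemma-dissect}]
By Lemma~\ref{lemma-colors}, a triangle with two null sides has three null sides. Unit arcs are not null, so for $e\in K$ the arc $e$ is not null. Thus no boundary edge of $\surface_K$ is null. Extend the boundary edges to a maximal set $\diss$ of disjoint arcs of $\surface_K$ that are not null.

Let $\mathfrak R$ be a region, cut open along $\diss$. By maximality, every interior arc of $\mathfrak R$ is null. Hence no triangle in $\mathfrak R$ has exactly one side on $\partial\mathfrak R$. Suppose that $\mathfrak R$ is neither a triangle nor a punctured monogon, and triangulate it. A face along the boundary is then a triangle with two boundary sides $s_1,s_2$ and an interior side $a$.

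If the face across $a$ is a punctured monogon, then $\mathfrak R$ is a punctured bigon. Otherwise that face is a triangle with sides $a,s_3,s_4$. Flipping $a$ produces two triangles. One has sides $s_2$, $s_3$ and the new interior arc, and the other has sides $s_4$, $s_1$ and that arc. So $s_3$ and $s_4$ are boundary sides, and $\mathfrak R$ is a quadrilateral. Therefore $\diss$ is a dissection with the required properties.

A lift of a special region has exactly two colors on its vertices, and both appear on each side. If all regions are special, these two colors are the same for all lifts, by connectedness. A vertex $e^-$ with $e\in K$ has the color of the preceding vertex. The peripheral transformation of a lifted bigon fixes its colors, so $\shadow$ is dihedral. On the other hand, a triangle of $\diss$ exhibits three colors, and a punctured monogon exhibits a peripheral transformation that moves a color.
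\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-fill}]
We work in $\skein_\epsilon$, which acts on $V$ through $\Phi$. Choose a path from $p$ to a point of $\marked\cap\partial\surclose$. Multiplying each diagram by $-1$ for every crossing with this path is an automorphism. It negates $X_p$ and preserves the null diagrams. Composing the action with it if necessary, we may assume that $X_p$ acts by $-2\epsilon^2$.

Let $s_1,s_2$ be the sides of the bigon and $x,x'$ its loops. By \eqref{eq-bigon}, $(X_{s_1}-X_{s_2})^2$ acts as zero. The element $X_{s_1}-X_{s_2}$ is homogeneous, so it is null. Thus $V$ is killed by the ideal $\mathcal J$ generated by
\[x,\qquad x',\qquad X_p+2\epsilon^2,\qquad X_{s_1}-X_{s_2}.\]
Filling in the puncture gives an algebra map $\pi:\skein_\epsilon(\surface)\to\skein_\epsilon(\surface\cup\{p\})$. It kills $\mathcal J$ and every loop around $p$.

Let $a$ be a loop around $p$. By Lemma~\ref{lemma-reduce}, there is a monomial $M$ in $X_{s_1},X_{s_2}$ such that $MX_a$ is a combination of basis diagrams disjoint from $s_1$ and $s_2$. Therefore
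\[MX_a\equiv\sum_{\beta,j}z_{\beta,j}\,\beta X_{s_1}^j\pmod{\mathcal J},\qquad z_{\beta,j}\in\cx.\]
Here $\beta$ runs over the basis diagrams outside of the bigon with no component parallel to a side. If a side is a unit arc, we take only $j=0$. In the filled surface, the bigon collapses to a single arc. So the elements $\pi(\beta X_{s_1}^j)$ are nonzero multiples of distinct basis diagrams. Since $\pi(MX_a)=0$, all $z_{\beta,j}$ vanish, and $MX_a\in\mathcal J$. As $M$ acts invertibly, $a$ is null.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma-index}]
Let $\Gamma_0$ be the image of $L_0$ in $\Gamma$, and let $\nu=[\Gamma:\Gamma_0]$. We first show that $\nu\le2^\tau$. By Lemmas~\ref{lemma-onto} and \ref{lemma-Gamma}, the group $\Gamma/\Gamma_0$ is generated by the common class $\theta$ of the $\theta_e$, and $2\theta=0$. Moreover, $\theta=0$ unless $d=4$ and all regions are special. Now $\gr X_e=\gr f_e$ for $e\in K$, while $\gr X_e=\gr f_e+\theta_e$ for $e\notin K$. So if a circle $C$ is not $K$-even, the relation $\omega_C\in G^\perp$ gives $\theta=0$. This proves the inequality.

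Put $L_1=L_0\cap\Rad L$. By Lemma~\ref{lemma-rad}, $L_1=NL_0^0+\sum\ints\kappa_C$. The $\kappa_C$ lie in $L_0^0$, have entries $\pm1$, and have disjoint supports. So they form a basis of $L_1/NL_0^0\cong(\ints/N)^{b_K}$, and
\begin{equation}\label{eq-L1}
[L_0:L_1]=\nu^{-1}|\Gamma|\,N^{r-|K|-|I|-b_K}.
\end{equation}

The map $k\mapsto\zeta^{\lambda(k,\cdot)}$ embeds $\Rad L_0/L_1$ in the character group of $L/(L_0+NL^0)$. The image of $L^0$ in $L/L_0\cong\ints^I$ has index $\nu$, so this character group has order $\nu N^{|I|}$. By \eqref{eq-compat}, the $y_i$ lie in $\Rad L_0$, and their characters form a basis of a subgroup $(\ints/N)^I$. Also $Ny_i\in NL_0^0$. If $\tau=0$, then $\nu=1$, and the $y_i$ generate $\Rad L_0/L_1$.

Suppose that $\tau=1$. Every region is special, so modulo $2$ the sum of the $y_i$ is the sum of all the $f_e$. Every circle is $K$-even, so the same holds for the sum of the $\kappa_C$. Hence
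\[w=\frac12\Big(\sum_iy_i+\sum_C\kappa_C\Big)\]
belongs to $L_0$. It satisfies $\lambda(w,L_0)=0$ and $\lambda(w,x_i)=\pm2$. Since $4\mid n$, its character is not in the subgroup generated by the $y_i$. Thus $\nu=2$, and the embedding is onto.

In both cases $\nu=2^\tau$ and $[\Rad L_0:L_1]=2^\tau N^{|I|}$. Together with \eqref{eq-L1}, this proves both statements.
\end{proof}

\end{document}
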